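\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hb}{\mathbb{P}^{2[3]}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Eff}{\mathrm{Eff}}

\title{Cones of Cycles on the Hilbert Scheme of Three Points on the Projective Plane via Ordered Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ryan and Stathis that describes the effective cones of surfaces and threefolds, and the dual nef cones, on the Hilbert scheme of three points in the plane. The proof rests on a dimension count on a space of ordered triples and on five linear relations that hold along the divisor of collinear schemes.
\end{abstract}

\maketitle

\section{Introduction}

The effective cones of a projective variety record the classes of its subvarieties, and the nef cones record the linear inequalities that these classes satisfy. Beyond curves and divisors there is now a general theory \cite{FL}, but complete answers remain scarce. Cases that have been examined include abelian varieties \cite{DELV}, moduli spaces of curves \cite{CC}, and blowups of projective space \cite{CLO}.

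Hilbert schemes of points supply further examples. The Hilbert scheme $\Hb$ of length three subschemes of the complex projective plane is a smooth projective sixfold \cite{Fo}. Its cones of divisors \cite{ABCH} and its Chow ring \cite{EL,ES} are known, and Mallavibarrena and Sols \cite{MS} gave geometric bases for its Chow groups. Ryan and Stathis used these bases to prove the following result.

\begin{thm}[{\cite[Theorem 1]{RS}}]\label{thm:main}
The cones $\Nef^2(\Hb)$, $\Nef^3(\Hb)$, $\Eff_2(\Hb)$, and $\Eff_3(\Hb)$ are polyhedral, hence closed. They have $6$, $8$, $6$, and $7$ extremal rays, respectively, spanned by the classes listed in Theorems \ref{thm:two} and \ref{thm:three}.
\end{thm}

The proof in \cite{RS} applies Kleiman's transversality theorem on each of the seven $\mathrm{PGL}(3)$-orbits. It then determines the nef and effective cones of five orbit closures, which involves finding the classes of more than thirty auxiliary cycles with the help of the multiplication in the Chow ring. Moreland \cite{Mo} extends that method to three points in $\PP^3$, using the planar results as input.

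Our proof requires neither the cones of the orbit closures nor the multiplication table. We order the three points and remember the line through the first two. Nine of the eleven basis classes of codimensions two and three then become pushforwards of products of basepoint free divisors, and the remaining two are cut on the divisor of collinear schemes by a basepoint free system. A dimension count reduces nefness to this divisor and to one further surface. The main observation is that five of the proposed nef classes are very simple along the divisor: four vanish there, and the fifth agrees with one of the nine classes above. The same relations identify the extremal effective classes from empty intersections alone, so we never compute a multiplicity at a nonreduced scheme.

Several ingredients come from earlier work. The extremal subvarieties all occur in \cite{RS}, as does the idea of reducing nefness to special loci by a dimension count. Most of these subvarieties are defined by a flag, in the manner of the cells of \cite{ES}, and Ryan \cite{R} uses a duality between such cycles and a Mallavibarrena--Sols basis for two points in $\PP^n$. Our space of triples is a version of Schubert's space of triangles \cite{Se} that keeps only one side, and the way we use it is close to the basepoint free classes of \cite{FL}. We assume no result of \cite{RS}. Its separate results on tautological bundles and pliant cones are not discussed here.

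Section \ref{sec:prelim} introduces the bases and the space of ordered triples. Section \ref{sec:criterion} contains the dimension count, and Section \ref{sec:special} treats the two special loci. The cones are computed in Section \ref{sec:cones}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cones of cycles}

Subvarieties are closed and irreducible. We write $\Eff_k$ for the real cone generated by the numerical classes of $k$-dimensional subvarieties, and $\Nef^k$ for its dual under the intersection pairing. On a smooth projective variety, a subvariety has nonzero numerical class, and two effective cycles of complementary dimension that meet in a finite set have nonnegative intersection number.

\subsection{The MS basis}

Choose general lines $L,M,N$, a general point $P\in L$, and a general point $Q$ of the plane. For distinct points $p_1,p_2,p_3$, let $\ell$ be the line through $p_1$ and $p_2$. Each letter in Table \ref{tab:basis} denotes the closure of the locus of reduced schemes that admit an ordering satisfying the given conditions, and also the class of that closure. The formulas in the table are proved in Lemma \ref{lem:gamma}.

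By \cite{MS}, the classes $A,\dots,E$ form a basis in codimension two, the classes $U,\dots,Z$ form a basis in codimension three, and the classes $\alpha,\dots,\epsilon$ form a basis in dimension two. The classes $H$ and $F$ are divisors. We keep the names used in \cite{RS}.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}[t]{c|l|l}
$H$ & $p_3\in M$ & $\frac12\pi_*(z)$\\
$F$ & $Q\in\ell$ & $\frac12\pi_*(\lambda)$\\ \hline
$A$ & $Q\in\ell$, $p_3\in\ell$ & $i_*(\lambda)$\\
$B$ & $Q\in\ell$, $p_3\in M$ & $\frac12\pi_*(\lambda z)$\\
$C$ & $p_1\in L$, $p_3\in M$ & $\pi_*(xz)$\\
$D$ & $\ell=L$ & $\frac12\pi_*(\lambda^2)$\\
$E$ & $p_3=P$ & $\frac12\pi_*(z^2)$
\end{tabular}
\qquad
\begin{tabular}[t]{c|l|l}
$U$ & $p_1\in M$, $p_3=P$ & $\pi_*(xz^2)$\\
$V$ & $Q\in\ell$, $p_3=P$ & $\frac12\pi_*(\lambda z^2)$\\
$W$ & $p_1\in L$, $p_2\in M$, $p_3\in N$ & $\pi_*(xyz)$\\
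$X$ & $\ell=L$, $p_3\in M$ & $\frac12\pi_*(\lambda^2z)$\\
$Y$ & $\ell=L$, $p_3\in\ell$ & $i_*(\lambda^2)$\\
$Z$ & $\ell=L$, $p_1=P$ & $\pi_*(\lambda^2x)$
\end{tabular}

\medskip
\begin{tabular}{c|ccccc}
 & $\alpha$ & $\beta$ & $\gamma$ & $\delta$ & $\epsilon$\\ \hline
$p_1=P$ and & $p_2,p_3\in L$ & $p_2\in L$, $p_3\in M$ & $p_2\in M$, $p_3\in N$ & $p_2,p_3\in M$ & $p_2=Q$
\end{tabular}
\medskip
\caption{The Mallavibarrena--Sols (MS) classes.}
\label{tab:basis}
\end{table}

\subsection{Ordered triples}

Let $\Gamma\subset\Hb\times(\PP^2)^3\times\PP^{2*}$ be the closure of the set of tuples $(\zeta,p_1,p_2,p_3,\ell)$ in which the $p_j$ are distinct, $\zeta=\{p_1,p_2,p_3\}$, and $\ell$ joins $p_1$ to $p_2$. The projection
\[\pi:\Gamma\to\Hb\]
is \'etale of degree six over the reduced schemes. The following conditions are closed, so they hold at every point of $\Gamma$:
\begin{equation}\label{eqn:closed}
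\zeta\text{ has cycle }p_1+p_2+p_3,\qquad p_1,p_2\in\ell,\qquad \operatorname{length}(\zeta\cap\ell)\geq2.
\end{equation}
Let $x,y,z,\lambda$ be the pullbacks to $\Gamma$ of the hyperplane classes under $p_1,p_2,p_3,\ell$. They are basepoint free.

Two loci play a special role. The first is the smooth divisor $i:\Delta\hookrightarrow\Hb$ of collinear schemes, which is a $\PP^3$-bundle over $\PP^{2*}$. If $\zeta\in\Delta$, then \eqref{eqn:closed} forces $\ell$ to be the line containing $\zeta$. We therefore also write $\lambda$ for the pullback to $\Delta$ of the hyperplane class of $\PP^{2*}$. The second is the surface $\Phi\simeq\PP^2$ of \emph{fat points}, the schemes defined by the square of a maximal ideal. It is disjoint from $\Delta$.

\begin{lem}\label{lem:gamma}
\leavevmode
\begin{enumerate}
\item[(a)] The fibers of $\pi$ are finite outside $\Phi$ and have dimension at most one over $\Phi$.
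\item[(b)] The formulas in Table \ref{tab:basis} hold, and $\pi_*(x)=2H$. Every scheme in a locus whose formula involves $\pi_*$ lifts to a point of $\Gamma$ satisfying the listed conditions.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The cycle of $\zeta$ has finitely many orderings. By \eqref{eqn:closed}, the line $\ell$ either joins two points of $\zeta$ or is spanned by a tangent vector to $\zeta$. This leaves finitely many lines unless $\zeta$ has a two-dimensional tangent space. In that case $\zeta$ is a fat point and $\ell$ lies in a pencil.

(b) The formulas for $A$ and $Y$ restate their definitions. For the other classes, the listed conditions are those imposed by general members of the linear systems in the monomial. By Bertini's theorem, they cut out on $\Gamma$ a reduced cycle of the expected dimension in which the triples of distinct points are dense. This cycle maps onto the MS locus, with degree two if the conditions are symmetric in $p_1,p_2$ and with degree one otherwise. Likewise, the divisor $p_1\in M$ maps onto $H$ with degree two.
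\end{proof}

\subsection{The intersection pairing}

Table \ref{tab:pairing} gives the pairings between the MS bases, as in \cite[Tables 2 and 3]{RS}. For completeness, we explain why its entries are plain counts of reduced triples.

\begin{table}[ht]
\centering
\begin{tabular}[t]{c|ccccc}
 & $\alpha$ & $\beta$ & $\gamma$ & $\delta$ & $\epsilon$ \\ \hline
$A$ &0&0&1&0&0\\
$B$ &0&1&2&1&0\\
$C$ &1&2&2&1&0\\
$D$ &0&1&1&0&0\\
$E$ &0&0&0&0&1
\end{tabular}
\qquad\qquad
\begin{tabular}[t]{c|cccccc}
 & $U$ & $V$ & $W$ & $X$ & $Y$ & $Z$ \\ \hline
$U$ &1&1&0&0&0&1\\
$V$ &1&1&0&0&0&0\\
$W$ &0&0&6&3&1&0\\
$X$ &0&0&3&1&0&0\\
$Y$ &0&0&1&0&0&0\\
$Z$ &1&0&0&0&0&1
\end{tabular}
\medskip
\caption{The pairings between the MS bases.}
\label{tab:pairing}
\end{table}

Let $S$ be the locus heading a column, defined with new general data $L',M',N',P',Q'$. Its fat points are supported at $P'$ if $S$ is a surface, and on a fixed line if $S$ is a threefold. By Lemma \ref{lem:gamma}(a), the preimage in $\Gamma$ of the nonreduced schemes of $S$ has dimension less than $\dim S$. For a row other than $A$ or $Y$, the general conditions defining the row therefore avoid this preimage. By Bertini's theorem they cut the rest of $\pi^{-1}(S)$, where $\pi$ is \'etale, transversally. So the entry is the number of reduced schemes satisfying both sets of conditions, which one reads off from Table \ref{tab:basis}. For example, a scheme in $B\cap\gamma$ consists of $P'$, the point where $M$ meets one of $M',N'$, and the point where $\overline{P'Q}$ meets the other. Hence $B\cdot\gamma=2$.

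Row $Y$ follows by symmetry, since two general representatives of $Y$ are disjoint. The schemes in each of $\alpha,\beta,\delta,\epsilon$ meet a fixed line in length at least two, so none lies on a line through $Q$. Finally, $A$ meets $\gamma$ only where its two moving points lie on $\overline{P'Q}$. The intersection is transverse because that line is transverse to $M'$ and $N'$.

\section{A criterion for nefness}\label{sec:criterion}

The next lemma shows that a nonnegative combination of MS classes of codimension two or three is nef once it is nonnegative on the subvarieties of $\Delta$ and $\Phi$.

\begin{lem}\label{lem:criterion}
Let $S\neq\Phi$ be a subvariety of $\Hb$ of dimension $k\in\{2,3\}$, and let $G$ be an MS class of codimension $k$. Then $G\cdot S\geq0$, except possibly when $G\in\{A,Y\}$ and $S\subset\Delta$.
\end{lem}

\begin{proof}
It is enough to show that a general representative of $G$ meets $S$ in a finite set. Since $S\not\subset\Phi$, we have $\dim(S\cap\Phi)\leq k-1$, and so $\dim\pi^{-1}(S)\leq k$ by Lemma \ref{lem:gamma}(a). If $G\notin\{A,Y\}$, then $G$ is the image of the intersection of $k$ general members of basepoint free systems on $\Gamma$, and these cut $\pi^{-1}(S)$ in a finite set. If $G\in\{A,Y\}$, then $G$ is the intersection of $k-1$ general members of a basepoint free system on $\Delta$. These cut $S\cap\Delta$ in a finite set when $S\not\subset\Delta$.
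\end{proof}

\section{The two special loci and their cycles}\label{sec:special}

In this section, we find the linear relations among the MS classes along $\Delta$ and $\Phi$. We begin with the well-known class of $\Delta$.

\begin{lem}\label{lem:delta}
$\Delta=F-H$.
\end{lem}

\begin{proof}
Let $m$ be a linear form defining $M$. The expression
\[\frac{\det(Q,p_1,p_2)\det(Q,p_2,p_3)\det(Q,p_3,p_1)}{\det(p_1,p_2,p_3)\,m(p_1)\,m(p_2)\,m(p_3)}\]
is symmetric and has degree zero in each $p_j$, so it is a rational function on $\Hb$. On the open set of reduced schemes its divisor is $F-\Delta-H$. It has a finite nonzero limit when $p_2$ approaches $p_1$ in a general direction, so it has no zero or pole along the irreducible divisor of nonreduced schemes.
\end{proof}

We will use the projection formula in the following form \cite[Section 8.1 and Proposition 6.3]{Fu}. Since $\Hb$ is smooth, for each subvariety $S$ there are pullbacks $\pi^!:A_j(S)\to A_j(\pi^{-1}(S))$ on Chow groups. They commute with Chern classes of line bundles on $S$, and
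\[\pi_*(f)\cdot\sigma=\deg(f\cap\pi^!\sigma)\]
for every $\sigma\in A_j(S)$ and every form $f$ of degree $j$ in $x,y,z,\lambda$. Here we give $\pi^{-1}(S)$ its reduced structure. In particular, if $u$ is a power of a divisor class whose restriction to $\pi^{-1}(S)$ is pulled back from $S$, then
\begin{equation}\label{eqn:proj}
\pi_*(uf)\cdot S=\pi_*(f)\cdot(u\cap[S]).
\end{equation}
This applies to powers of $\lambda$ when $S\subset\Delta$, and to $z$ when $S=\Phi$.

Over both $\Delta$ and $\Phi$ we have $p_3\in\ell$. On the flag variety of pairs $p_3\in\ell$ there is the standard relation $z^2-\lambda z+\lambda^2=0$, and multiplying it by $\lambda$ gives $\lambda z^2=\lambda^2z$. For a subvariety $S$ of $\Delta$ or $\Phi$, Table \ref{tab:basis} therefore yields
\begin{equation}\label{eqn:flag}
(E-B+D)\cdot S=0\ \text{ if }\dim S=2,\qquad V\cdot S=X\cdot S\ \text{ if }\dim S=3.
\end{equation}

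\subsection{Fat points}

\begin{prop}\label{prop:fat}
Each of $A,B,C,D,E$ is nonnegative on $\Phi$.
\end{prop}

\begin{proof}
Let $\sigma=z\cap[\Phi]$ be the curve of fat points supported on a general line. It meets $H$ in one point, so $H\cdot\sigma\geq0$. Since $\Phi$ is disjoint from $\Delta$, we have $A\cdot\Phi=0$ and $F\cdot\sigma=H\cdot\sigma$. By \eqref{eqn:proj},
\[B\cdot\Phi=F\cdot\sigma,\qquad C\cdot\Phi=2H\cdot\sigma,\qquad E\cdot\Phi=H\cdot\sigma.\]
These numbers are nonnegative, and $D\cdot\Phi=(B-E)\cdot\Phi=0$ by \eqref{eqn:flag}.
\end{proof}

\subsection{Collinear schemes}

\begin{prop}\label{prop:col}
Every surface $S\subset\Delta$ and every threefold $T\subset\Delta$ satisfy
\begin{gather*}
(A+B)\cdot S=D\cdot S,\qquad (A+E)\cdot S=0,\\
(V+Y)\cdot T=(X+Y)\cdot T=(2Y+Z)\cdot T=0.
\end{gather*}
\end{prop}

\begin{proof}
Consider the curve classes $\sigma=\lambda\cap[S]$ and $\tau=\lambda^2\cap[T]$. Since $A=i_*(\lambda)$ and $Y=i_*(\lambda^2)$, the self-intersection formula and Lemma \ref{lem:delta} give
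\[A\cdot S=(F-H)\cdot\sigma,\qquad Y\cdot T=(F-H)\cdot\tau.\]
By \eqref{eqn:proj} and $\lambda^3=0$,
\[B\cdot S=H\cdot\sigma,\qquad D\cdot S=F\cdot\sigma,\qquad X\cdot T=H\cdot\tau,\qquad Z\cdot T=2H\cdot\tau,\qquad F\cdot\tau=0.\]
This proves the relations for $A+B$, $X+Y$, and $2Y+Z$. The other two follow from these and \eqref{eqn:flag}.
\end{proof}

\section{The nef and effective cones}\label{sec:cones}

We now prove the two explicit statements that make up Theorem \ref{thm:main}. They are Theorems 5 and 6 of \cite{RS}.

Fix a line $K$ and a point $o\in K$, general with respect to $L,M,N,P,Q$. We describe a subvariety of $\Hb$ by the cycle of its general member, in which $q$ and $q'$ are moving points. Unless collinearity is required, the scheme structure is arbitrary. It depends on one parameter at a double point and on two at a triple point. We repeatedly use \eqref{eqn:closed} and the lifts in Lemma \ref{lem:gamma}(b) to see that such a subvariety misses an MS locus.

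\begin{thm}\label{thm:two}
The extremal rays of $\Nef^2(\Hb)$ are spanned by
\[B,\quad C,\quad D,\quad E,\quad A+B,\quad A+E.\]
The cone $\Eff_2(\Hb)$ is generated by the following classes, each of which is extremal:
\[\alpha-\beta+\gamma-\delta,\quad -\alpha+\delta,\quad \alpha,\quad -\alpha+\beta-\delta,\quad \epsilon,\quad -2\alpha+\beta-\gamma+2\delta+\epsilon.\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:criterion} and Proposition \ref{prop:fat}, the classes $B,C,D,E$ are nef, and $A$ is nonnegative on surfaces not contained in $\Delta$. By Proposition \ref{prop:col}, $A+B$ and $A+E$ are then nef as well.

Use the intersection numbers with $A,B,C,D,E$ as coordinates on surface classes. By Table \ref{tab:pairing}, the six proposed effective classes are, in order, the unit vectors $e_A,\dots,e_E$ and
\[s=(-1,1,0,0,1).\]
The classes $e_C=\alpha$ and $e_E=\epsilon$ are effective by definition. For the others, consider the surfaces
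\[S_A:\ 3o,\qquad S_B:\ 2o+q\ \ (q\in K),\qquad S_D:\ o+2q\ \ (q\in K),\qquad S_0:\ 2o+q\ \ (\text{collinear}).\]
\begin{itemize}
\item $S_A,S_B,S_0$ miss $C$ and $D$, because at most one $p_j$ differs from $o$. Also $S_A$ misses $B$, because $o\notin M$.
\item $S_A,S_B,S_D$ miss $E$, because $P\notin K$.
\item $S_B,S_D$ miss $A$, because their members meet $K$ in length at least two and $Q\notin K$.
\item $S_D$ misses $B$ and $C$. Indeed, $p_3\in M$ forces $p_3=q=K\cap M$ and $\{p_1,p_2\}=\{o,q\}$. Then $\ell=K$ does not contain $Q$, and $p_1\notin L$.
\end{itemize}
Thus $S_A,S_B,S_D$ are multiples of $e_A,e_B,e_D$, and $S_0$ is a multiple of $s$ by Proposition \ref{prop:col}. The multiples are nonzero, and pairing with the six nef classes shows that they are positive. Hence all six vectors lie in $\Eff_2$.

Conversely, let $v$ be a class on which the six nef classes are nonnegative, and put $c=\max(0,-A\cdot v)$. Then $v-cs$ has nonnegative coordinates, so $v$ is a nonnegative combination of $e_A,\dots,e_E,s$. It follows that $\Eff_2$ is generated by these vectors and is cut out by the six nef classes. By duality, those classes generate $\Nef^2$.

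Finally, no member of either list is a nonnegative combination of the others. For the nef classes this is visible in the basis $A,\dots,E$. For the effective classes it holds because their only linear relation, $s+e_A=e_B+e_E$, has more than one term on each side.
\end{proof}

\begin{thm}\label{thm:three}
The extremal rays of $\Nef^3(\Hb)$ are spanned by
\[U,\quad V,\quad W,\quad X,\quad Z,\quad V+Y,\quad X+Y,\quad 2Y+Z.\]
The cone $\Eff_3(\Hb)$ is generated by the following classes, each of which is extremal:
\begin{gather*}
-U+V+Z,\quad U-Z,\quad Y,\quad X-3Y,\quad W-3X+3Y,\quad U-V,\\
3U-2V-W+4X-6Y-Z.
\end{gather*}
\end{thm}

\begin{proof}
The eight classes are nef by Lemma \ref{lem:criterion} and Proposition \ref{prop:col}.

Use the intersection numbers with $U,V,W,X,Y,Z$ as coordinates. By Table \ref{tab:pairing}, the seven proposed effective classes are, in order, the unit vectors $e_U,\dots,e_Z$ and
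\[t=(0,1,0,1,-1,2).\]
The class $e_W=Y$ is effective by definition. For the others, consider the threefolds
\begin{align*}
T_U&:\ o+q+q'\ \ (\text{collinear}), & T_V&:\ 2o+q, & T_Z&:\ o+2q,\\
T_X&:\ 2q+q'\ \ (q,q'\in K), & T_Y&:\ 3q\ \ (q\in K), & T_0&:\ 3q\ \ (\text{collinear}).
\end{align*}
\begin{itemize}
\item $T_U,T_V,T_Z$ miss $W,X,Y$, because $o\notin L\cup M\cup N$.
\item $T_X,T_Y$ miss $U,V,Z$, because $P\notin K$.
\item $T_V,T_Z,T_0$ miss $U$, because a member containing $P$ is supported in $\{o,P\}$, which avoids $M$.
\item $T_X,T_Y,T_0$ miss $W$, and $T_Y$ misses $X$, because no three of $K,L,M,N$ are concurrent.
\item $T_V$ misses $Z$, because $p_1=P$ forces $p_2=o\notin L$.
\item $T_Z$ misses $V$, because $p_3=P$ forces $\ell=\overline{oP}$, which does not contain $Q$.
\item $T_X$ misses $Y$, because its members meet $K$ in length at least two.
\end{itemize}
Thus $T_V,T_X,T_Y,T_Z$ are multiples of $e_V,e_X,e_Y,e_Z$. By Proposition \ref{prop:col}, $T_U$ is a multiple of $e_U$ and $T_0$ is a multiple of $t$. The multiples are nonzero, and pairing with the eight nef classes shows that they are positive. Hence all seven vectors lie in $\Eff_3$.

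Conversely, let $v$ be a class on which the eight nef classes are nonnegative, and put $c=\max(0,-Y\cdot v)$. Then $v-ct$ has nonnegative coordinates. So $\Eff_3$ is generated by $e_U,\dots,e_Z,t$ and is cut out by the eight nef classes, which therefore generate $\Nef^3$. Extremality follows as in Theorem \ref{thm:two}, since the only linear relation among the effective generators is $t+e_Y=e_V+e_X+2e_Z$.
\end{proof}

\end{document}
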